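\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Li}{Li}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}
\newtheorem{question}[theorem]{Question}

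\title{Verifying the zeta function of a curve without a certificate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No known classical algorithm computes the zeta function of a curve of genus $g$ over $\F_q$ in time polynomial in both $g$ and $\log q$. We show that, under the generalized Riemann hypothesis, a proposed answer can be checked in that time by a randomized algorithm which never errs and uses no auxiliary data. In contrast with the known Arthur--Merlin protocol, no prover is needed. The algorithm in fact recovers the zeta function from any monic integer polynomial that vanishes at the Frobenius eigenvalues. The hypothesis enters only the running time, and it is unnecessary when the eigenvalues are distinct or the curve is supersingular.
\end{abstract}

\section{Introduction}

\begin{para} \label{para:setup}
Let $\F_q$ be a finite field of characteristic $p$, and let $f \in \F_q[X,Y]$ be an absolutely irreducible polynomial of total degree $d$. Let $C$ be the smooth projective model of the curve $f = 0$, with genus $g$ and Jacobian $J$. Write $\pi$ for the Frobenius endomorphism of $J$, and $P = P_C \in \Z[T]$ for its characteristic polynomial, which is monic of degree $2g$. Knowing $P$ is equivalent to knowing the zeta function
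$$
Z(C,T) = \exp \Big( \sum_{m \geq 1} \#C(\F_{q^m}) \frac{T^m}{m} \Big) = \frac{T^{2g} P(1/T)}{(1-T)(1-qT)}.
$$
All polynomials are given by their full lists of coefficients, so that an algorithm with input $C$ runs in \emph{polynomial time} if its running time is polynomial in $d$ and $\log q$. A \emph{Las Vegas} algorithm is a randomized algorithm whose output is always correct, and whose running time is measured in expectation.
\end{para}

\begin{para}
One can compute $P$ in polynomial time when $d$ is fixed, by Schoof and Pila (\cite{schoof}, \cite{pila}), and when $p$ is fixed, by Lauder--Wan (\cite{LW}). Kedlaya (\cite{kedlaya}) gave a polynomial-time quantum algorithm with no restrictions. No such classical algorithm is known, even for hyperelliptic curves.

This leads to the problem of \emph{verifying} a proposed zeta function in polynomial time, possibly with the help of additional data. It appears as Question 15 of the problem list \cite{aim}; see also \cite[\S 9]{kedlaya} and \cite[\S 1]{RSV}. The best general result in the literature that we know of is \cite[Theorem 1.1]{RSV}:
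\end{para}

\begin{theorem} \label{thm:RSV}
(Roy--Saxena--Venkatesh)
Given a curve $C$ and a polynomial $Q \in \Z[T]$, the problem of deciding whether $Q = P_C$ lies in $\mathrm{AM} \cap \mathrm{coAM}$.
\end{theorem}

\begin{remark}
The protocol behind Theorem \ref{thm:RSV} bounds the orders of the groups $J(\F_{q^m})$ from below by asking a computationally unbounded prover to invert random hash functions. It therefore does not give a test that the verifier can run alone. As its authors point out, pairings do not immediately help: the prime factors of these group orders may be so large that the pairings are defined only over extensions of exponential degree.
\end{remark}

\begin{para}
We show that the prover can be removed if one assumes the Riemann hypothesis for Dedekind zeta functions (GRH). We first prove that an irreducible polynomial $G$ divides $P$ by finding points of many different prime degrees in the kernel of $G(\pi)$. This suffices when $P$ has simple roots. We then measure the multiplicity of $G$ on torsion points of \emph{small} prime order $\ell$, choosing $\ell$ in terms of $G$ so that the relevant points are defined over a small extension of $\F_q$.
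\end{para}

\begin{introtheorem} \label{thm:A}
(See Corollary \ref{cor:verify}.)
There is a Las Vegas algorithm which, given $C$ and $Q \in \Z[T]$, decides whether $Q = P_C$. Under GRH, it runs in polynomial time.
\end{introtheorem}

\begin{remark}
Thus, under GRH, the problem of Theorem \ref{thm:RSV} lies in $\mathrm{ZPP}$, and the verification question for curves has a positive answer with no additional data at all. For instance, the output of Kedlaya's quantum algorithm can then be checked on a classical computer. We do not prove an unconditional polynomial bound for all curves. The correctness of the output, however, never depends on GRH.
\end{remark}

Say that a polynomial $Q$ \emph{covers} $P$ if every complex root of $P$ is a root of $Q$. We deduce Theorem \ref{thm:A} from a stronger result, in which $Q$ may have the wrong multiplicities and any number of extraneous roots:

\begin{introtheorem} \label{thm:B}
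(See Corollary \ref{cor:recover}.)
There is a Las Vegas algorithm which, given $C$ and a monic polynomial $Q \in \Z[T]$, decides whether $Q$ covers $P_C$, and if so computes $P_C$. Let $n$ be the bit length of the input.
\begin{enumerate}
\item Under GRH, the expected running time is $n^{O(1)}$.
\item Unconditionally, it is $(un^{\delta})^{O(1)}$ for any integers $u, \delta \geq 1$ such that every repeated root $\alpha$ of $P_C$ has a power $\alpha^j$, with $1 \leq j \leq u$, of degree at most $\delta$ over $\Q$.
\end{enumerate}
\end{introtheorem}

Part (2) gives polynomial time when $P_C$ is squarefree, or when its repeated factors have bounded degree. It also has the following consequence, where no candidate polynomial is supplied:

\begin{introcorollary} \label{cor:C}
(See Corollary \ref{cor:supersingular}.)
Unconditionally, there is a polynomial-time Las Vegas algorithm which decides whether $C$ is supersingular, and if so computes its zeta function.
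\end{introcorollary}

\begin{example}
It is common practice to test a candidate $Q$ by checking that $Q(\pi)$ kills random points of $J$. To see why this is not enough, suppose that $P = G_1^2 G_2$, where $G_1$ and $G_2$ are the Frobenius polynomials of two non-isogenous simple ordinary abelian varieties of the same dimension. Then $Q = G_1 G_2^2$ has degree $2g$ and satisfies the functional equation and the Riemann hypothesis. Moreover $Q(\pi) = 0$. So $Q$ passes this test over every extension of $\F_q$, although $Q \neq P$.
\end{example}

\begin{para}
The use of small torsion to study $P$ goes back to Schoof (\cite{schoof}). The work closest to our method is that of Couveignes (\cite{couveignes}) and Bruin (\cite{bruin}). They construct small torsion subgroups of Jacobians of large genus by projecting random points, and they do linear algebra in these subgroups by means of pairings. We use both ideas. Their algorithms take the true zeta function as part of the input. What is added here is that a covering polynomial is enough to build the projectors, and that the resulting points prove lower bounds on multiplicities which remain valid when the input polynomial is wrong.
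\end{para}

\section{Preliminaries on Jacobians}

We keep the notation of \ref{para:setup}. If $g = 0$ then $P = 1$, so we assume $g \geq 1$. Note that $2g \leq d^2$. Since $f$ is not a $p$-th power, one of its partial derivatives is nonzero, and we may assume that $f_Y \neq 0$.

\begin{para} \label{para:frobenius}
We use the following standard facts (see \cite{mumford} and \cite{tate}).
\begin{enumerate}
\item Every complex root of $P$ has absolute value $\sqrt q$.
\item For a prime $\ell \neq p$, the characteristic polynomial of $\pi$ on the Tate module $T_\ell J$ is $P$.
\item The endomorphism $\pi$ is semisimple. Thus, for $H \in \Z[T]$, we have $H(\pi) = 0$ if and only if $H$ covers $P$.
\item If $H \in \Z[T]$ has no root in common with $P$, then $H(\pi)$ is an isogeny of degree $|\Res(H,P)|$.
\item For $m \geq 1$, the map $\pi^m - 1$ is a separable isogeny with kernel $J(\F_{q^m})$.
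\end{enumerate}
For a nonzero polynomial $H = \sum c_i T^i$, put $\|H\| = q^{\deg H} \sum |c_i|$. By (1), we have $|H(\alpha)| \leq \|H\|$ for every root $\alpha$ of $P$.
\end{para}

\begin{lemma} \label{lem:nonvanishing}
Let $H \in \Z[T]$ satisfy $H(\pi) \neq 0$. If $q^{m/2} > 1 + \|H\|$, then $H(\pi)$ does not kill $J(\F_{q^m})$.
\end{lemma}
\begin{proof}
Suppose that it does. By \ref{para:frobenius}(5), we can write $H(\pi) = \psi \circ (\pi^m - 1)$ for an endomorphism $\psi$ of $J$. The eigenvalues of $\psi$ are the numbers $H(\alpha)/(\alpha^m - 1)$, where $\alpha$ runs over the roots of $P$. They form a Galois-stable set of algebraic integers, all of absolute value less than $1$. Taking norms shows that they are all zero. Hence $H$ covers $P$, contradicting \ref{para:frobenius}(3).
\end{proof}

\begin{para} \label{para:arithmetic}
We also need some standard subroutines. There are polynomial-time Las Vegas algorithms for constructing $k = \F_{q^m}$ and for factoring polynomials over $k$. Moreover, one can compute the genus of $C$, and a basis of the Riemann--Roch space of a divisor on $C_k$, in expected time polynomial in $d$, $\log \#k$, and the degrees of the positive and negative parts of the divisor (\cite{hess}; see also \cite[\S 6]{kedlaya}).

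Given a point $o \in C(k)$, we represent elements of $J(k)$ by divisors $E - g \cdot o$ with $E$ effective of degree $g$. Riemann--Roch computations then allow us to add, subtract and test for zero in $J(k)$. We compute $\pi$ by raising the coefficients that describe a divisor to the $q$-th power. By Horner's rule and repeated doubling, we can therefore evaluate $H(\pi)$ on $J(k)$ in expected time polynomial in $d$, $\log \#k$ and the bit length of $H$.
\end{para}

For a finite extension $k/\F_q$, let $U(k)$ be the set of points of $k^2$ at which $f = 0$ and $f_Y \neq 0$. These are smooth points of the plane model, so we may regard $U(k)$ as a subset of $C(k)$.

\begin{lemma} \label{lem:generators}
Suppose that $\#k \geq 400 d^4$, and let $0 < \eta < 1$. In expected time polynomial in $d$, $\log \#k$ and $1/\eta$, one can produce points $o, z_1, \dots, z_s \in U(k)$ such that, with probability at least $1 - \eta$, the classes $x_j = [z_j - o]$ generate $J(k)$.
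\end{lemma}
\begin{proof}
Put $S = \#k$. A point of $C(k)$ outside $U(k)$ either lies over the line at infinity or is a zero of $f_Y$, so there are at most $d + d(d-1) = d^2$ such points. The Weil bound gives
$$
\#U(k) \geq S - 2d^2 \sqrt S \geq \tfrac{9}{10} S.
$$
To sample from $U(k)$, choose $a \in k$ and $j \in \{1, \dots, d\}$ uniformly, and list the points of $U(k)$ with first coordinate $a$. There are at most $d$ of them. Return the $j$-th one if it exists, and otherwise start again. The output is uniform, and the expected number of trials is at most $2d$. Choose $o$ and the $z_j$ independently in this way.

Let $\chi$ be a nontrivial character of $J(k)$. Its $L$-function is a polynomial of degree $2g-2$ which satisfies the Riemann hypothesis, by Weil's theorem (see \cite[Chapter 9]{rosen}). Hence
$$
\Big| \sum_{z \in C(k)} \chi([z - o]) \Big| \leq (2g-2) \sqrt S.
$$
The same sum over $U(k)$ has absolute value at most $2d^2 \sqrt S \leq \frac19 \#U(k)$. By orthogonality of characters, the proportion of $z \in U(k)$ for which $[z-o]$ lies in a given proper subgroup of $J(k)$ is at most $\frac12 + \frac19 < \frac23$.

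So, until the samples generate $J(k)$, each new sample enlarges the subgroup they generate with probability at least $\frac13$. Since $\#J(k) \leq S^{2g}$, there can be at most $2g \log_2 S$ enlargements. The expected number of samples needed is thus at most $6g \log_2 S$, and by Markov's inequality we may take $s = \lceil 6 g \eta^{-1} \log_2 S \rceil$.
\end{proof}

\begin{lemma} \label{lem:rank}
Let $\ell$ be a prime dividing $\#k - 1$. Suppose we are given points $o, z_1, \dots, z_s \in U(k)$ and classes $y_1, \dots, y_s \in J(k)[\ell]$. Let $V$ be the $\F_\ell$-span of the $y_i$. In expected time polynomial in $d$, $\log \#k$, $\ell$ and $s$, one can compute an integer which is at most $\dim V$, and which equals $\dim V$ if the classes $x_j = [z_j - o]$ generate $J(k)$.
\end{lemma}
\begin{proof}
By Frey--R\"uck (\cite{FR}), there is a perfect pairing
$$
J(k)[\ell] \times J(k)/\ell J(k) \to k^\times[\ell], \qquad \langle [D], [E] \rangle = h(E)^{(\#k-1)/\ell},
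$$
where $D$ and $E$ have disjoint supports and $\Div h = \ell D$. Identify $k^\times[\ell]$ with $\F_\ell$ by listing the powers of a generator. The rank of the matrix $(\langle y_i, x_j \rangle)$ then has the required properties, so it remains to compute the entries.

Let $D$ represent $y_i$. One Riemann--Roch computation gives a function $h$ with $\Div h = \ell D$. At a point $z \in U(k)$, the function $X - X(z)$ is a uniformizer. Let $\lc_z(h)$ be the leading coefficient of $h$ in this uniformizer. We can compute it by Newton iteration, since B\'ezout's theorem bounds the precision needed by a polynomial. We claim that
$$
\langle y_i, x_j \rangle = \big( \lc_{z_j}(h) / \lc_o(h) \big)^{(\#k-1)/\ell}.
$$
This is the definition if $D$ avoids $z_j$ and $o$. Changing $D$ within its class multiplies $h$ by a constant and an $\ell$-th power, which does not affect the right side. So the formula holds for every $D$.
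\end{proof}

\section{The case of simple roots}

\begin{para} \label{para:input}
From now on we fix a monic polynomial $Q \in \Z[T]$, and we let $n$ be the bit length of the pair $(C,Q)$. Factor $Q$ over $\Z$ in polynomial time (\cite{LLL}). Let $G_1, \dots, G_t$ be those distinct monic irreducible factors $G$ which satisfy
$$
G(0)^2 = q^{\deg G},
$$
and put $M = G_1 \cdots G_t$. None of the $G_i$ is cyclotomic. Every irreducible factor of $P$ satisfies the displayed condition, by \ref{para:frobenius}(1). Hence
$$
Q \text{ covers } P \iff M \text{ covers } P \iff M(\pi) = 0.
$$
Let $e_i \geq 0$ be the multiplicity of $G_i$ in $P$. Finally, let $b$ be the least positive integer such that $2^b > \|G_i\|^{2g}$ for all $i$. Then $b = n^{O(1)}$, and
\begin{equation} \label{eq:resultant}
|\Res(G_i, P')| < 2^b \quad \text{for every monic divisor } P' \text{ of } P.
\end{equation}
Our aim in this section is to find out which of the $e_i$ are positive.
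\end{para}

\begin{proposition} \label{prop:occurrence}
There is a randomized procedure with expected running time $n^{O(1)}$ which either rejects or outputs a subset $I \subseteq \{1, \dots, t\}$, and which has the following properties.
\begin{enumerate}
\item If it rejects, then $Q$ does not cover $P$. If it outputs $I$, then $e_i \geq 1$ for all $i \in I$.
\item If $Q$ does not cover $P$, then it rejects with probability at least $\frac34$.
\item If $Q$ covers $P$, then it outputs $I = \{i : e_i \geq 1\}$ with probability at least $\frac34$.
\end{enumerate}
\end{proposition}

\begin{remark}
This already proves Theorem \ref{thm:B} when $P$ is squarefree: we repeat the procedure until it rejects or until $\sum_{i \in I} \deg G_i = 2g$. What makes the answer certain is that (1) holds for all random choices. For that we use the following criterion, which does not require factoring any group order.
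\end{remark}

\begin{lemma} \label{lem:degrees}
Fix $i$, and let $m_1, \dots, m_b$ be distinct primes. Suppose that for each $j$ there is a point $y_j \in J(\F_{q^{m_j}})$ with $G_i(\pi) y_j = 0$ and $\pi y_j \neq y_j$. Then $e_i \geq 1$.
\end{lemma}
\begin{proof}
Suppose that $e_i = 0$, and let $K$ be the kernel of $G_i(\pi)$ on $J(\overline{\F}_q)$. By \ref{para:frobenius}(4) and \eqref{eq:resultant}, we have $\#K < 2^b$. For $0 \leq j \leq b$, let $K_j \subseteq K$ be the subgroup fixed by $\pi^{m_1 \cdots m_j}$. The orbit of $y_j$ under $\pi$ has length exactly $m_j$, so $y_j$ lies in $K_j$ but not in $K_{j-1}$. The chain $K_0 \subsetneq K_1 \subsetneq \cdots \subsetneq K_b$ then gives $\#K \geq 2^b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:occurrence}.]
Put $H_i = M/G_i$. Let $m_1, \dots, m_b$ be the first $b$ primes $m$ such that
$$
q^m \geq 400 d^4, \qquad q^{m/2} > 1 + \|M\|, \qquad q^{m/2} > 1 + \|(T-1)H_i\| \text{ for all } i.
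$$
By Chebyshev's estimate, they are all $n^{O(1)}$. For each $j$, apply Lemma \ref{lem:generators} with $\eta = 1/(4b)$ to obtain a list $\Sigma_j$ of elements of $J(\F_{q^{m_j}})$.

Reject if $M(\pi) x \neq 0$ for some $x$ in some $\Sigma_j$. Otherwise, output the set $I$ of all $i$ such that every list $\Sigma_j$ contains an element $x$ with $(\pi - 1) H_i(\pi) x \neq 0$.

If the procedure rejects, then $M(\pi) \neq 0$, so $Q$ does not cover $P$. If it does not reject and $i \in I$, then the corresponding points $y = H_i(\pi) x$ satisfy $\pi y \neq y$ and $G_i(\pi) y = M(\pi) x = 0$. So $e_i \geq 1$ by Lemma \ref{lem:degrees}. This proves (1).

With probability at least $\frac34$, every $\Sigma_j$ generates $J(\F_{q^{m_j}})$. Suppose that this happens. If $Q$ does not cover $P$, then Lemma \ref{lem:nonvanishing} applied to $M$ shows that the procedure rejects, which gives (2). If $Q$ covers $P$, then the procedure does not reject. When $e_i \geq 1$, the roots of $G_i$ are roots of $P$ but not of $(T-1)H_i$, so $(\pi-1)H_i(\pi) \neq 0$. Lemma \ref{lem:nonvanishing} then shows that $i \in I$, which gives (3).
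\end{proof}

\section{The general case}

We keep the notation of \ref{para:input}, and turn to the multiplicities $e_i$. The whole group $J[\ell]$ is usually defined only over an extension of exponential degree, so we will work with one small piece of it at a time.

\begin{para} \label{para:ideals}
Call a prime $\ell$ \emph{good} if it does not divide $p \cdot \disc M$. An \emph{auxiliary ideal} for $G_i$ over $\ell$ is an ideal $\m = (\ell, \mu)$ of $\Z[T]$, where $\ell$ is good and $\mu$ is a monic irreducible factor of $G_i$ modulo $\ell$. Since $|G_i(0)|$ is a power of $p$, the class of $T$ in the field $\Z[T]/\m$ is nonzero. Let $r(\m)$ be its multiplicative order, and call $\max(\ell, r(\m))$ the \emph{level} of $\m$. Put
$$
J[\m] = \{ x \in J(\overline{\F}_q) : \ell x = \mu(\pi) x = 0 \}, \qquad e(\m) = \frac{\dim_{\F_\ell} J[\m]}{\deg \mu}.
$$
Thus $e(\m)$ is the dimension of $J[\m]$ over $\Z[T]/\m$. Finally, let $\lambda_i$ be the least integer $B$ such that $G_i$ has auxiliary ideals of level at most $B$ over at least $b$ distinct primes. It is finite, because there is an auxiliary ideal over every good prime.
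\end{para}

The first lemma makes no assumption on whether $Q$ covers $P$.

\begin{lemma} \label{lem:upper}
For each $i$, there are fewer than $b$ primes over which $G_i$ has an auxiliary ideal $\m$ with $e(\m) > e_i$.
\end{lemma}
\begin{proof}
Write $P = G_i^{e_i} P'$, and let $\m = (\ell, \mu)$ be such an ideal. The characteristic polynomial of $\pi$ on $J[\m]$ is $\mu^{e(\m)}$. It divides the characteristic polynomial on $J[\ell]$, which is $P$ modulo $\ell$. Since $\ell$ is good, $\mu$ divides $G_i$ modulo $\ell$ exactly once. So $\mu$ divides $P'$ modulo $\ell$, and therefore $\ell$ divides $\Res(G_i, P')$. This integer is nonzero, and by \eqref{eq:resultant} it has fewer than $b$ prime factors.
\end{proof}

\begin{lemma} \label{lem:projector}
Let $\m = (\ell, \mu)$ be an auxiliary ideal for $G_i$, and let $m$ be a positive multiple of $r(\m)$. In time $(n \ell m)^{O(1)}$, one can compute a polynomial $\theta \in \Z[T]$ with the following property: if $Q$ covers $P$, then
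$$
\theta(\pi) J(\F_{q^m}) = J[\m] \qquad \text{and} \qquad e(\m) = e_i.
$$
\end{lemma}
\begin{proof}
We first construct $\theta$, using only $M$, $\m$ and $m$. Since $M$ is squarefree modulo $\ell$, the ring $A = \Z_\ell[T]/(M)$ is a product of unramified discrete valuation rings, one for each irreducible factor of $M$ modulo $\ell$. Let $O$ be the factor belonging to $\mu$.

The integer $N = |\Res(M, T^m - 1)|$ is nonzero because $M$ has no cyclotomic factor, and it lies in the ideal $(M, T^m - 1)$ of $\Z[T]$. Write $N = \ell^a N'$ with $\ell \nmid N'$, and let $v$ be the valuation of $T^m - 1$ in $O$. Then $v \leq a$, and $v \geq 1$ because $r(\m)$ divides $m$. By Hensel lifting, compute $\varepsilon \in \Z[T]$ representing the idempotent of $A/\ell^{a+1}A$ that belongs to $O$. We can read off $v$ from the class of $\varepsilon \cdot (T^m - 1)$ in $A/\ell^{a+1}A$. Set
$$
\theta = N' \ell^{v-1} \varepsilon.
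$$
All the integers involved have bit length $(n \ell m)^{O(1)}$.

Now suppose that $Q$ covers $P$. Then $M(\pi) = 0$, so $T_\ell J$ is an $A$-module. Its $O$-component is torsion-free, hence free, and its rank is the multiplicity of $\mu$ in $P$ modulo $\ell$. Since $P = \prod_j G_j^{e_j}$ and $M$ is squarefree modulo $\ell$, this rank is $e_i$. The $O$-component of $J[\ell^\infty]$ is therefore isomorphic to $(O[1/\ell]/O)^{e_i}$. Under this isomorphism, $J[\m]$ corresponds to $(\ell^{-1}O/O)^{e_i}$, so $e(\m) = e_i$. Likewise, the kernel of $\pi^m - 1$ on this component corresponds to $(\ell^{-v}O/O)^{e_i}$.

The group $J(\F_{q^m})$ is killed by $N$. So multiplication by $N'$ maps it onto its $\ell$-primary part, which is killed by $\ell^a$. Next, $\varepsilon(\pi)$ maps that part onto $(\ell^{-v}O/O)^{e_i}$. Finally, multiplication by $\ell^{v-1}$ maps this group onto $J[\m]$.
\end{proof}

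\begin{proposition} \label{prop:multiplicity}
There is a randomized procedure which, given an integer $B \geq 1$, runs in expected time $(nB)^{O(1)}$ and outputs integers $c_1, \dots, c_t$ with the following properties.
\begin{enumerate}
\item We always have $0 \leq c_i \leq e_i$ for all $i$.
\item If $Q$ covers $P$, then with probability at least $\frac34$ we have $c_i = e_i$ for all $i$ such that $\lambda_i \leq B$.
\end{enumerate}
\end{proposition}
\begin{proof}
List all auxiliary ideals of level at most $B$, by factoring the $G_i$ modulo each good prime $\ell \leq B$ and computing the first $B$ powers of $T$ modulo each factor. There are at most $B \deg M$ of them. For each such ideal $\m = (\ell, \mu)$, do the following.

Let $m$ be the least positive multiple of $(\ell - 1) r(\m)$ with $q^m \geq 400 d^4$, and let $k = \F_{q^m}$. Then $m = (nB)^{O(1)}$, and $\ell$ divides $\#k - 1$. Apply Lemma \ref{lem:generators} with $\eta = 1/(4B \deg M)$ to obtain classes $x_1, \dots, x_s \in J(k)$. Compute $\theta$ as in Lemma \ref{lem:projector}, and put $y_j = \theta(\pi) x_j$. Test whether $\ell y_j = \mu(\pi) y_j = 0$ for all $j$. If not, set $\rho(\m) = 0$. If so, let $\rho(\m)$ be the integer of Lemma \ref{lem:rank} divided by $\deg \mu$. In both cases,
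$$
\rho(\m) \leq e(\m).
$$

Let $c_i$ be the largest positive integer $c$ such that, over at least $b$ distinct primes, our list contains an auxiliary ideal $\m$ for $G_i$ with $\rho(\m) \geq c$. Put $c_i = 0$ if there is no such $c$. Then (1) follows from Lemma \ref{lem:upper}.

With probability at least $\frac34$, every call to Lemma \ref{lem:generators} returns a generating set. Suppose that this happens and that $Q$ covers $P$. By Lemma \ref{lem:projector}, the $y_j$ then span $J[\m]$, so Lemma \ref{lem:rank} gives $\rho(\m) = e(\m) = e_i$ for every listed ideal $\m$ for $G_i$. If $\lambda_i \leq B$, there are such ideals over at least $b$ primes, and hence $c_i = e_i$.
\end{proof}

Combining the two procedures gives the algorithm.

\begin{theorem} \label{thm:main}
There is a Las Vegas algorithm which decides whether $Q$ covers $P$, and if so computes $P$. Its expected running time is $(n\Lambda)^{O(1)}$, where $\Lambda = \max \{ \lambda_i : e_i \geq 2 \}$ if $Q$ covers $P$ and $P$ has a repeated root, and $\Lambda = 1$ otherwise.
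\end{theorem}
\begin{proof}
For $B = 1, 2, 3, \dots$, perform the following round with fresh random choices.
\begin{enumerate}
\item Run the procedure of Proposition \ref{prop:occurrence}. If it rejects, report that $Q$ does not cover $P$, and stop. Otherwise let $I$ be its output.
\item Run the procedure of Proposition \ref{prop:multiplicity} with parameter $B$. Put $e_i' = \max(c_i, 1)$ for $i \in I$, and $e_i' = c_i$ for $i \notin I$.
\item If $\sum_i e_i' \deg G_i = 2g$, report that $Q$ covers $P$, output $\prod_i G_i^{e_i'}$, and stop.
\end{enumerate}
A report in step (1) is correct by Proposition \ref{prop:occurrence}(1). The two propositions also give $e_i' \leq e_i$ for all random choices. So a polynomial output in step (3) is a monic divisor of $P$ of degree $2g$, and hence equals $P$. Its roots are roots of $Q$, so that report is correct too.

Each round with $B \geq \Lambda$ stops with probability at least $\frac12$. If $Q$ does not cover $P$, this follows from Proposition \ref{prop:occurrence}(2). If it does, then with probability at least $\frac12$ step (1) finds every $i$ with $e_i \geq 1$, and step (2) gives $c_i = e_i$ whenever $e_i \geq 2$. In that event $e_i' = e_i$ for all $i$, and the algorithm stops.

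Round $B$ takes expected time $O((nB)^\kappa)$ for an absolute constant $\kappa$. The total expected time is thus at most a constant times
$$
\sum_{B \geq 1} (nB)^\kappa \min(1, 2^{\Lambda - B}) = (n\Lambda)^{O(1)}.
$$
Note that the algorithm does not need to know $\Lambda$.
\end{proof}

It remains to bound the numbers $\lambda_i$. This is the only place where GRH is used.

\begin{lemma} \label{lem:levels}
Let $\alpha$ be a root of $G_i$, and put $K = \Q(\alpha)$.
\begin{enumerate}
\item If the Dedekind zeta function of $K$ satisfies the Riemann hypothesis, then $\lambda_i = n^{O(1)}$.
\item If $j \geq 1$ and $\alpha^j$ has degree at most $\delta$ over $\Q$, then $\lambda_i \leq j \, n^{O(\delta)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $w$ of primes that are not good is at most $\log_2 |p \cdot \disc M| = n^{O(1)}$.

For (1), let $\nu = [K:\Q]$, and let $D_K$ be the discriminant of $K$. It divides $\disc G_i$, so $\log |D_K| = n^{O(1)}$. We use the effective prime ideal theorem of Lagarias--Odlyzko (\cite{LO}; see \cite[Th\'eor\`eme 4]{serre}, applied to the trivial extension of $K$). Under our hypothesis, it says that for $x \geq 2$ the number of prime ideals of $K$ of norm at most $x$ is
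$$
\Li(x) + O\big( \sqrt x \, (\log |D_K| + \nu \log x) \big),
$$
with an absolute implied constant. At most $\nu \sqrt x$ of these ideals have residue degree greater than $1$, and at most $\nu$ of them lie over any one rational prime. Hence, for some $x = n^{O(1)}$, at least $b + w$ primes $\ell \leq x$ lie below a prime ideal of residue degree $1$. At least $b$ of them are good. For each of these, the residue of $\alpha$ is a root $a \in \F_\ell$ of $G_i$. The ideal $\m = (\ell, T - a)$ is then auxiliary, and $r(\m)$ divides $\ell - 1$. So $\lambda_i \leq x$.

For (2), Chebyshev's estimate shows that the first $b$ good primes are all $n^{O(1)}$. Let $\m$ be any auxiliary ideal for $G_i$ over one of these primes $\ell$. The minimal polynomial of $\alpha^j$ is monic with integer coefficients, and it vanishes at the class of $T^j$ in $\Z[T]/\m$. So this class lies in a subfield with at most $\ell^\delta$ elements, which gives $r(\m) \leq j \ell^\delta$.
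\end{proof}

\begin{corollary} \label{cor:recover}
The algorithm of Theorem \ref{thm:main} runs in expected time $n^{O(1)}$ under GRH. Unconditionally, it runs in expected time $(un^\delta)^{O(1)}$ whenever $u, \delta \geq 1$ are such that every repeated root $\alpha$ of $P$ has a power $\alpha^j$, with $1 \leq j \leq u$, of degree at most $\delta$ over $\Q$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:levels} to each $G_i$ with $e_i \geq 2$.
\end{proof}

\begin{corollary} \label{cor:verify}
There is a Las Vegas algorithm which decides whether a given polynomial $Q \in \Z[T]$ equals $P_C$, and which runs in polynomial time under GRH.
\end{corollary}
\begin{proof}
Answer no unless $Q$ is monic. Otherwise, run the algorithm of Theorem \ref{thm:main}. Answer no if $Q$ does not cover $P$, and compare $Q$ with the computed polynomial $P$ if it does.
\end{proof}

\begin{corollary} \label{cor:supersingular}
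Unconditionally, there is a polynomial-time Las Vegas algorithm which decides whether $C$ is supersingular, and if so computes $P_C$.
\end{corollary}
\begin{proof}
The curve is supersingular if and only if $\alpha^2/q$ is a root of unity for every root $\alpha$ of $P$. The order $r$ of such a root of unity satisfies $\sqrt{r/2} \leq \varphi(r) \leq 2g$, so $r \leq 8g^2$. Thus $C$ is supersingular if and only if $P$ is covered by
$$
Q = \prod_{r=1}^{8g^2} (T^{2r} - q^r),
$$
whose bit length is polynomial in $g$ and $\log q$. Apply Theorem \ref{thm:main} to this $Q$. If $Q$ does not cover $P$, then $\Lambda = 1$. If it does, then Corollary \ref{cor:recover} applies with $u = 16g^2$ and $\delta = 1$.
\end{proof}

\section{Future directions}

\begin{para}
By Theorem \ref{thm:main}, our algorithm can be slow only if $P$ has a repeated root $\alpha$ such that $\Q(\alpha)$ has large degree and very few prime ideals of small norm. GRH excludes such fields, but we do not know how to exclude them otherwise. An unconditional result may therefore need a way of measuring the dimension of an isotypic factor of $J$ that does not use its torsion points.
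\end{para}

\begin{question}
Without GRH and without auxiliary data, can one decide in randomized polynomial time whether a given polynomial equals $P_C$?
\end{question}

\end{document}
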